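\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}
\newcommand{\per}{\operatorname{per}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\title{Optimal anticoncentration for permanents of random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Kwan and Sauermann, strengthening a conjecture of Vu, conjectured that the permanent of a random $n\times n$ sign matrix takes each value with probability at most $n^{-cn}$. We prove the analogous statement for tensors of every order $r\ge3$, with the optimal exponent: the largest point probability is $(n!)^{-(r-1)/2}e^{O(n)}$. The same holds for hafnians of random symmetric tensors. For the number $X$ of perfect matchings in a dense random $r$-uniform hypergraph, we show that the largest point probability is $1/\E X$ up to a quasipolynomial factor, and that $X$ is equidistributed modulo every integer up to almost $\E X$. The conjectures for matrices remain open.
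\end{abstract}

\section{Introduction}

The permanent of a matrix is a weighted count of the perfect matchings in a complete bipartite graph. This description makes sense for any hypergraph $H$: given weights $x=(x_e)_{e\in H}$, put
\[
\per(x)=\sum_{M}\prod_{e\in M}x_e,
\]
where $M$ ranges over the perfect matchings of $H$. Let $V_1,\dots,V_r$ be disjoint sets of size $n$. Throughout, $H_n$ is either the complete $r$-partite $r$-uniform hypergraph with these parts, or the complete $r$-uniform hypergraph on their union. In the first case $\per(x)$ is the permanent of an $n\times\dots\times n$ array \cite{DG}, and in the second it is the hafnian of a symmetric tensor. All our results hold in both cases.

For matrices ($r=2$) with independent random signs, Tao and Vu~\cite{TV} showed that the permanent typically has magnitude $n^{n/2+o(n)}$, and Kwan and Sauermann~\cite{KS} proved the same for symmetric matrices. Finer results on the magnitude are due to Chen~\cite{Chen} and, for Gaussian entries, to Koehler and Leung~\cite{KL}. Sun, Yang and Zeng~\cite{SYZ} proved equidistribution over finite fields of odd characteristic.

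Much less is known about how evenly the permanent is spread over its range. Vu \cite[Conjecture~6.12]{Vu} conjectured that it vanishes with super-exponentially small probability, and the conjecture in \cite{KS} is that every value has probability at most $n^{-cn}$. The papers \cite{TV,KS} give the bound $n^{-c}$, and Hunter, Kwan and Sauermann~\cite{HKS} improved this to $e^{-cn}$ for independent entries. In this paper we prove the conjectured bound in every dimension $r\ge3$, and determine the correct value of $c$.

\begin{thm}\label{thm:signs}
Fix $r\ge3$ and a real random variable $\xi$ with at least two atoms. There is $C>0$ such that, if the edges of $H_n$ have independent weights distributed as $\xi$, then
\[
\sup_{z\in\RR}\Pr(\per(x)=z)\le \frac{C^n}{(n!)^{(r-1)/2}}.
\]
\end{thm}

With weights in $\{0,1\}$ the permanent is much larger, and we can be more precise. Fix $0<p<1$ and keep each edge of $H_n$ independently with probability $p$. Let $X_n$ be the number of perfect matchings that remain, and write
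\[
\mu_n=\E X_n=(n!)^{r-1}e^{O(n)},\qquad T=\exp\big((\log n)^6\big).
\]

\begin{thm}\label{thm:count}
Fix $r\ge3$ and $0<p<1$. For sufficiently large $n$:
\begin{enumerate}
\item[(a)] $\Pr(X_n=z)\le 3T/\mu_n$ for every $z$;
\item[(b)] for every positive integer $w\le\mu_n/T$, the residue of $X_n$ modulo $w$ is within total variation distance $1/T$ of uniform;
\item[(c)] there are at least $\mu_n/T^3$ consecutive integers that all occur as values of $X_n$.
\end{enumerate}
\end{thm}

The next proposition shows that Theorem~\ref{thm:signs} is optimal up to the value of $C$, and that Theorem~\ref{thm:count}(a) is optimal up to a quasipolynomial factor.

\begin{prop}\label{prop:lower}
If $\xi$ is integer-valued with mean zero and finite variance, then for some $c>0$ we have $\sup_z\Pr(\per(x)=z)\ge c^n(n!)^{-(r-1)/2}$. Also, $\sup_z\Pr(X_n=z)\ge1/(6\mu_n)$ for large $n$.
\end{prop}

Theorem~\ref{thm:count} comes from a bound on the characteristic function of $X_n$ which covers all frequencies outside a quasipolynomial multiple of the natural scale $1/\mu_n$.

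\begin{thm}\label{thm:fourier}
Fix $r\ge3$ and $0<p<1$. For sufficiently large $n$ and all $T/\mu_n\le\theta\le1/2$,
\[
\big|\E e^{2\pi i\theta X_n}\big|\le\exp\big(-(\log(\theta\mu_n))^{6/5}\big).
\]
\end{thm}

Information at the scale of single integers is available for counts of fixed subgraphs \cite{GK,SS}, which are polynomials of bounded degree. Here the degree is $n$ and the range has size $n^{\Theta(n)}$. We are not aware of an earlier super-exponential bound in this setting. The method of \cite{HKS} can probably be adapted to give $n^{-cn}$ for some $c>0$ when $r\ge3$, but we do not see how it could reach the optimal exponent or give equidistribution.

We stress that our proofs need $r\ge3$. We do not prove the conjectures of \cite{Vu,KS} for matrices, and we do not improve the bound of \cite{KS} for symmetric matrices. Section~\ref{sec:concluding} explains the obstacles.

\medskip\noindent\textbf{Notation.} We write $\chi(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to the nearest integer. For a vertex set $W$, we write $\per(W)$ for the permanent of the weighted hypergraph induced on $W$, with $\per(\emptyset)=1$. Logarithms are natural. The positive constants $c$ and $C$, and the meaning of ``large'', may depend on $r$ and on the distribution of the weights.

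\section{Proof of Proposition~\ref{prop:lower}: the lower bounds}

The number of perfect matchings of $H_n$ lies between $(n!)^{r-1}$ and $(rn)!/(n!\,(r!)^n)\le r^{rn}(n!)^{r-1}$. If $\xi$ has mean zero, the terms of $\per(x)$ are orthogonal, so $\sigma^2:=\E\per(x)^2\le C^n(n!)^{r-1}$. By Chebyshev's inequality, at least half of the probability lies on the at most $4\sigma+1$ integers in $[-2\sigma,2\sigma]$. This proves the first statement. For the second, Markov's inequality gives $\Pr(X_n\le2\mu_n)\ge1/2$, and for large $n$ there are at most $3\mu_n$ integers in $[0,2\mu_n]$.\qed

\section{Structure of the proofs}\label{sec:structure}

In this section we state four lemmas and deduce the theorems from them.

Suppose that $\xi$ has two atoms at distance $\Delta>0$, each of mass at least $\rho$, and set $q=\rho/8$. (For Theorems~\ref{thm:count} and~\ref{thm:fourier} we have $\Delta=1$.) Let $\zeta$ equal $1$ and $-1$ with probability $q$ each, and $0$ otherwise. Its characteristic function is
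\[
\psi(t)=\E\chi(t\zeta)=1-4q\sin^2(\pi t)\in[0,1].
\]
A random variable is \emph{lazy} if it is distributed as the sum of two independent copies of $\zeta$. A lazy variable takes each of the values $0,\pm1,\pm2$ with probability at least $q^2$.

For $m\ge1$, give independent lazy weights to the complete $r$-partite hypergraph with parts of size $m$, and let $b_m(\theta)=\E\chi(\theta\per(x))$. The function $b_m$ is even and $1$-periodic, and we will see that it takes values in $[0,1]$. The first lemma reduces our problem to $b_m$, with the option of retaining part of the original hypergraph as a scalar factor.

\begin{lem}\label{lem:reduce}
Give $H_n$ independent weights distributed as $\xi$. Let $0\le k<n$, and let $U$ consist of $k$ vertices from each of $V_1,\dots,V_r$. Then for all real $\theta$,
\[
|\E\chi(\theta\per(x))|\le\E\, b_{n-k}\big(\Delta^{n-k}\theta\per(U)\big).
\]
\end{lem}

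Call a real number $t$ \emph{heavy} if $\|t\|\ge1/8$. The next lemma is the main step. Its bound is much smaller than the reciprocal of the number of perfect matchings.

\begin{lem}\label{lem:heavy}
For every $\eps>0$ and all sufficiently large $m$, we have $b_m(\theta)\le\exp(-m^{2-\eps})$ for every heavy $\theta$.
\end{lem}

Small frequencies can be made heavy at the expense of removing some vertices. This leads to the following extension.

\begin{lem}\label{lem:growth}
There is $C>0$ such that for all large $m$, all integers $1\le\ell\le m$ and all $\theta\notin\ZZ$,
\[
b_m(\theta)\le\exp(-m^{3/2})+\left(\frac{(C\ell)^{m/2}}{\|\theta\|\,(m!)^{(r-1)/2}}\right)^{\ell}.
\]
\end{lem}

Finally, for weights in $\{0,1\}$ we need to know the size of the scalar factor in Lemma~\ref{lem:reduce}.

\begin{lem}\label{lem:conc}
There is $c>0$ such that for all large $k$ and all $t>0$,
\[
\Pr\big(e^{-t-2}\mu_k\le X_k\le e^{t+2}\mu_k\big)\ge1-2e^{-ct^2k}-e^{-ck^2}.
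\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
By adjusting $C$ we may assume that $n$ is large. Lemma~\ref{lem:reduce} with $k=0$ and the periodicity of $b_n$ give
\[
\Pr(\per(x)=z)=\lim_{R\to\infty}\frac1{2R}\int_{-R}^R\E\chi\big(\theta(\per(x)-z)\big)\,d\theta\le\int_0^1b_n(\theta)\,d\theta.
\]
Apply Lemma~\ref{lem:growth} with $\ell=2$, and put $a=(2C)^{n/2}(n!)^{-(r-1)/2}$. The last integral is at most
\[
\exp(-n^{3/2})+\int_0^1\min\{1,a^2/\|\theta\|^2\}\,d\theta\le\exp(-n^{3/2})+4a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Set $\mu_0=1$. For $0\le j<n$ we have $\mu_{j+1}/\mu_j\le(rn)^{r-1}\le n^r$. Let $k$ be the largest integer in $[n^{0.9},n]$ such that
\[
\theta\mu_k\le e^{-(n-k)-3},
\]
and let $k=0$ if there is no such integer. Put $m=n-k$ and $y=\log(\theta\mu_n)\ge(\log n)^6$. In both cases $\theta\mu_k\le1$, so $e^y\le\mu_n/\mu_k\le n^{rm}$. Hence
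\begin{equation}\label{eq:m}
m\ge\frac{y}{r\log n}\ge\frac{(\log n)^5}{r}.
\end{equation}

Let $U$ be as in Lemma~\ref{lem:reduce}. We claim that
\begin{equation}\label{eq:window}
e^{-3m}\le\theta\per(U)\le1/2\quad\text{with probability at least }1-\exp(-m^{3/2}).
\end{equation}
If $k=0$, then $\per(U)=1$ and $\theta>e^{-n-3}/\mu_{\lceil n^{0.9}\rceil}\ge e^{-3n}$, so the claim holds. Otherwise, the maximality of $k$ gives $e^{-m-2}n^{-r}\le\theta\mu_k\le e^{-m-3}$. Now $\per(U)$ is distributed as $X_k$, so \eqref{eq:window} follows from \eqref{eq:m} and Lemma~\ref{lem:conc} with $t=m$.

Take $\ell=\lceil m^{1/2}\rceil$ in Lemma~\ref{lem:growth}. Since $(m!)^{(r-1)/2}\ge(m/e)^m$, the fraction in that lemma is at most $e^{-m}$ at any frequency in $[e^{-3m},1/2]$. So $b_m\le2\exp(-m^{3/2})$ on this interval. Lemma~\ref{lem:reduce} and \eqref{eq:window} now give $|\E\chi(\theta X_n)|\le3\exp(-m^{3/2})$. By \eqref{eq:m} and $y\ge(\log n)^6$, this is at most $\exp(-y^{6/5})$.
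\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $\varphi(\theta)=\E\chi(\theta X_n)$ and $\theta_0=T/\mu_n$. Theorem~\ref{thm:fourier} implies that $|\varphi(\theta)|\le(\|\theta\|\mu_n)^{-3}$ whenever $\|\theta\|\ge\theta_0$. Thus $\Pr(X_n=z)\le\int_0^1|\varphi|\le3\theta_0$, which is (a).

For (b), the Cauchy--Schwarz inequality and Parseval's identity bound the total variation distance by
\[
\frac12\Big(\sum_{a=1}^{w-1}|\varphi(a/w)|^2\Big)^{1/2}\le\frac12\Big(2\sum_{j\ge1}(jT)^{-6}\Big)^{1/2}\le\frac1T.
\]
For (c), Fourier inversion shows that for all integers $z$ and $t$,
\[
|\Pr(X_n=z+t)-\Pr(X_n=z)|\le2\pi|t|\int_{-1/2}^{1/2}|\theta\varphi(\theta)|\,d\theta\le7|t|\theta_0^2.
\]
By Proposition~\ref{prop:lower} we can choose $z$ with $\Pr(X_n=z)\ge1/(6\mu_n)$. Then $\Pr(X_n=z+t)>0$ whenever $|t|<\mu_n/(42T^2)$.
\end{proof}

We briefly describe the idea behind Lemma~\ref{lem:heavy}. With lazy weights, one can delete edges in certain ways without decreasing the absolute value of the characteristic function. We alternate such deletions with the exposure of single weights, and so carve two deterministic gadgets out of the random hypergraph. The gadgets turn the permanent into a \emph{sum} of $L^2$ conditionally independent terms, each of which behaves like a permanent that is smaller by a factor of only $4L$. Iterating this gives an exponent close to $m^2$.

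Several ingredients come from earlier work. Comparison with lazy variables goes back to Hal\'asz~\cite{Hal} and to Kahn, Koml\'os and Szemer\'edi~\cite{KKS}. The principle that restricting a multilinear form increases its bias appears, over finite fields, in work of Lovett~\cite{Lov}. The greedy extension of large minors is taken from \cite{TV,KS}, and recursive comparison with smaller permanents is the strategy of \cite{HKS}. Gadgets that make a permanent simulate another polynomial originate with Valiant~\cite{Val}.

\medskip\noindent\textbf{Organization of the rest of the paper.} Section~\ref{sec:tools} contains the basic tools and the proof of Lemma~\ref{lem:reduce}. Lemmas~\ref{lem:heavy}, \ref{lem:growth} and~\ref{lem:conc} are proved in Sections~\ref{sec:heavy}, \ref{sec:growth} and~\ref{sec:conc}.

\section{Probabilistic tools}\label{sec:tools}

A \emph{weighting} of a hypergraph is a family $x$ of independent real random variables indexed by its edges. Constants are allowed, and to \emph{delete} an edge is to replace its weight by $0$. For a given $\theta$, the \emph{bias} of $x$ is $|\E\chi(\theta\per(x))|$.

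If we reveal some weights, possibly adaptively, we obtain a random new weighting in which those weights are constants. By the triangle inequality, the original bias is at most the expectation of the new bias. The next lemma gives a second operation that cannot decrease the bias.

\begin{lem}\label{lem:compare}
Let $x$ and $x'$ be weightings that differ only on edges containing a vertex $v$. Suppose that $|\E\chi(tx_e)|\le\E\chi(tx'_e)$ for all $e\ni v$ and all real $t$. Then the bias of $x$ is at most $\E\chi(\theta\per(x'))$, which is the bias of $x'$.

In particular, we may delete any set of edges at $v$, provided that each remaining edge at $v$ has weight that is lazy or $0$.
\end{lem}

\begin{proof}
We have $\per(x)=\sum_{e\ni v}x_eR_e$, where $R_e$ is the permanent on the vertices outside $e$. The $R_e$ do not depend on the weights at $v$. Condition on all other weights. Then
\[
\Big|\prod_{e\ni v}\E\chi(\theta R_ex_e)\Big|\le\prod_{e\ni v}\E\chi(\theta R_ex'_e).
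\]
Taking expectations proves the first statement. The second follows because a lazy variable has characteristic function $\psi^2\ge0$, and the constant $0$ has characteristic function $1$.
\end{proof}

Taking $x'=x$ shows that $b_m(\theta)\ge0$. Next we record how to separate a fixed part of the hypergraph from a lazy part.

\begin{lem}\label{lem:split}
Suppose that the vertex set is partitioned into $W$ and $Y$, and that the edges inside $W$ have constant weights. Suppose that $Y$ spans a complete $r$-partite hypergraph with parts of size $m\ge1$ and lazy weights. Then the bias is at most $b_m(\theta\per(W))$.
\end{lem}

\begin{proof}
At each vertex of $Y$ in turn, use Lemma~\ref{lem:compare} to delete all edges outside this complete $r$-partite hypergraph. The permanent becomes $\per(W)\per(Y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Considering the two atoms of $\xi$, we have
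\[
|\E\chi(t\xi)|\le1-2\rho\big(1-|\cos(\pi\Delta t)|\big)\le1-\rho\sin^2(\pi\Delta t)\le\psi(\Delta t)^2.
\]
Reveal the weights inside $U$, and apply Lemma~\ref{lem:compare} at each vertex outside $U$, as follows. An edge that avoids $U$ and has one vertex in each $V_i$ receives $\Delta$ times a lazy weight, and every other edge at the vertex is deleted. The permanent becomes $\Delta^{n-k}\per(U)$ times the permanent that defines $b_{n-k}$.
\end{proof}

We will find sets $W$ with $\theta\per(W)$ heavy by adding one edge at a time. The following fact ensures that the threshold $1/8$ does not deteriorate as we do so.

\begin{fact}\label{fact:heavy}
If $u$ is heavy and $a$ is real, then at least one of $a$, $a+u$ and $a-u$ is heavy.
\end{fact}

\begin{proof}
Suppose not. Then $\|u\|<1/4$, so after subtracting integers we may assume that $|a|<1/8$ and $1/8\le|u|<1/4$. One of $a\pm u$ has absolute value $|a|+|u|\in[1/8,3/8)$, and is therefore heavy.
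\end{proof}

For heavy $\theta$, the \emph{greedy procedure} starts with $W=\emptyset$. At the start of each step, $\theta\per(W)$ is heavy and the revealed weights are those of the edges meeting $W$. We name a vertex $v\notin W$ and a set of \emph{options}, which are edges with lazy weights that contain $v$ and avoid $W$. We reveal the weights of the options. If some option $e$ makes $\theta\per(W\cup e)$ heavy, we add the first such $e$ to $W$ and reveal the remaining edges that meet $W$. Otherwise the procedure fails. Since every option contains $v$, after a successful step the edges avoiding $W$ are still unrevealed.

\begin{lem}\label{lem:greedy}
A step of the greedy procedure with $N$ options fails with conditional probability at most $(1-q^2)^N$.
\end{lem}

\begin{proof}
Every edge inside $W\cup e$ other than $e$ meets $W$. Thus $\per(W\cup e)=x_e\per(W)+a_e$, where $a_e$ is already determined. By Fact~\ref{fact:heavy}, each option succeeds with probability at least $q^2$, independently of the others.
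\end{proof}

\section{Proof of Lemma~\ref{lem:heavy}: splitting a permanent into a sum}\label{sec:heavy}

It suffices to treat $r=3$. Indeed, label each part by $\{1,\dots,m\}$, and apply Lemma~\ref{lem:compare} at the vertices of $V_1$ to delete every edge whose vertices in $V_3,\dots,V_r$ do not all have the same label. What remains is a copy of the problem for $r=3$.

So let $r=3$, and let $\beta(m)$ be the supremum of $b_m(\theta)$ over heavy $\theta$. Run the greedy procedure until $s$ vertices remain in each part, where $1\le s\le m$. When $j$ vertices remain in each part there are $j^2$ options, so Lemmas~\ref{lem:split} and~\ref{lem:greedy} give
\begin{equation}\label{eq:monotone}
\beta(m)\le\beta(s)+\sum_{j>s}(1-q^2)^{j^2}.
\end{equation}
For $s=1$ the procedure succeeds with probability at least $\prod_{j\ge2}(1-(1-q^2)^{j^2})>0$, and $\beta(1)=\psi(1/8)^2<1$. Hence there is $c_0>0$ such that
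\begin{equation}\label{eq:base}
\beta(m)\le e^{-c_0}\quad\text{for all }m\ge1.
\end{equation}
We amplify this bound with the following recursion.

\begin{lem}\label{lem:recursion}
For every integer $L\ge2$ there is $c_L>0$ such that, for all $s$ sufficiently large in terms of $L$,
\[
\beta(4Ls)\le\beta(s)^{L^2}+\exp(-c_Ls^2).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Choose $L$ so large that $c_0L^2\ge2$ and $\alpha:=\log(L^2/2)/\log(4L)>2-\eps$. Note that $\alpha<2$. Choose $s_0$ so large that Lemma~\ref{lem:recursion} holds for all $s\ge s_0$ and $c_Ls_0^2\ge c_0L^2+1$. Put
\[
s_k=(4L)^ks_0,\qquad y_k=c_0(L^2/2)^k=c_0(s_k/s_0)^\alpha.
\]
We claim that $\beta(s_k)\le e^{-y_k}$ for all $k$. The case $k=0$ is \eqref{eq:base}. Since $y_{k+1}\ge1$ and $c_Ls_k^2\ge y_{k+1}+1$, the inductive step is
\[
\beta(s_{k+1})\le e^{-2y_{k+1}}+e^{-y_{k+1}-1}\le e^{-y_{k+1}}.
\]
For large $m$, apply \eqref{eq:monotone} with $s=s_k$, where $s_k\le m<4Ls_k$. As $\alpha>2-\eps$, this gives $\beta(m)\le\exp(-m^{2-\eps})$.
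\end{proof}

The rest of this section proves Lemma~\ref{lem:recursion}. Fix a heavy $\theta$, and start with lazy weights on the complete $3$-partite hypergraph whose parts $V_1,V_2,V_3$ have size $4Ls$.

\subsection{Selectors}

A \emph{selector} is the following $3$-partite hypergraph. It has \emph{terminals} $a_{t,k}$ for $1\le t\le L$, and \emph{inner vertices} $u_{t,k}$ and $v_{t,k}$ for $1\le t\le L-1$. The index $k$ runs over $1,\dots,2s$ and is read modulo $2s$. For each $t\le L-1$ and each $k$ there are two edges:
\[
\text{a \emph{left} edge }\{a_{t,k},u_{t,k},v_{t,k}\}\quad\text{and a \emph{right} edge }\{a_{t+1,k},u_{t,k},v_{t,k+1}\}.
\]
The $t$-th \emph{block} is the set of the $2s$ terminals $a_{t,k}$.

\begin{fact}\label{fact:selector}
A selector has exactly $L$ matchings that cover all its inner vertices. The $i$-th of them leaves the $i$-th block uncovered and covers all other terminals.
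\end{fact}

\begin{proof}
For fixed $t$, the pairs $u_{t,k}v_{t,k}$ and $u_{t,k}v_{t,k+1}$ form a single cycle of length $4s$. So such a matching contains either all left edges or all right edges with index $t$. It cannot use the right edges at $t$ and the left edges at $t+1$, since both cover block $t+1$. Hence, for some $1\le i\le L$, it uses the left edges for $t<i$ and the right edges for $t\ge i$. Each such choice is a matching, and it covers every block except the $i$-th.
\end{proof}

\subsection{Embedding two selectors}

Set aside a set $Z\subseteq V_3$ of size $3s$. We will place two vertex-disjoint selectors outside $Z$. In the first, the vertices $a_{t,k},u_{t,k},v_{t,k}$ lie in $V_1,V_2,V_3$ respectively, and in the second they lie in $V_2,V_1,V_3$. Together they use $4Ls-2s$ vertices from each of $V_1$ and $V_2$, and $4Ls-4s$ vertices from $V_3\setminus Z$.

Each selector is built in $2s+1$ stages. Stage $0$ places the vertices $v_{t,1}$ and no edges. For $1\le k\le2s$, stage $k$ places the vertices $a_{t,k}$ and $u_{t,k}$ for all $t$, the vertices $v_{t,k+1}$ if $k<2s$, and all edges with second index $k$. Thus a stage places at most $3L$ vertices and at most $2L$ edges, and \emph{each of these edges contains at least two of the new vertices}.

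Let $U$ be the set of vertices used so far. During the construction, some pairs of vertices will be declared \emph{spoiled}. We maintain the following properties, which hold initially with $U=\emptyset$.
\begin{enumerate}
\item[(i)] The selector edges placed so far have weight $1$, and all other edges inside $U$ have weight $0$.
\item[(ii)] Every edge not inside $U$ has weight that is lazy or $0$. Its weight is lazy if it meets $Z$, or if it contains an unspoiled pair of vertices outside $U$.
\end{enumerate}

An \emph{attempt} at the current stage goes as follows. Choose a set $S$ of candidates for the new vertices, disjoint from $U\cup Z$ and containing no spoiled pair, and assign them their roles. Call the edges to be placed at this stage \emph{wanted}. By (ii), their weights are lazy. First delete all other edges that lie inside $U\cup S$ and meet $S$. By (ii), Lemma~\ref{lem:compare} allows this at each vertex of $S$. Then reveal the wanted weights.

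If they all equal $1$, add $S$ to $U$ and move to the next stage. This has conditional probability at least $q^{4L}$. Otherwise, delete the wanted edges as well, and declare every pair in $S$ spoiled. Lemma~\ref{lem:compare} again allows the deletion, because every other edge at a vertex of $S$ has weight that is lazy or $0$.

Properties (i) and (ii) are preserved in both cases. After a success, all the affected edges lie inside the new set $U$. After a failure, each affected edge avoids $Z$, and all its vertices outside $U$ belong to $S$.

We allow at most $\lfloor\delta s^2\rfloor$ attempts in total, where $\delta=1/(200L^4)$. The number of spoiled pairs is then always at most $9L^2\delta s^2\le s^2/2$. A suitable set $S$ always exists. Indeed, each part has at least $s$ unused vertices outside $Z$, so a random choice of $S$ contains any given pair with probability at most $(3L/s)^2$. The expected number of spoiled pairs in $S$ is thus at most $81L^4\delta<1$.

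We need $4s+2$ successful attempts. By the Chernoff bound, we obtain them with probability at least $1-\exp(-c'_Ls^2)$, for some $c_L'>0$. Each operation was an exposure or an application of Lemma~\ref{lem:compare}. It therefore suffices to prove that, after any successful construction, the bias is at most
\begin{equation}\label{eq:target}
\beta(s)^{L^2}+3L^2s\exp(-q^2s^2/2).
\end{equation}

\subsection{The independent terms}

Let $A_1,\dots,A_L\subseteq V_1$ and $B_1,\dots,B_L\subseteq V_2$ be the blocks of the two selectors. Let $P_h=V_h\setminus(U\cup Z)$ and $P=P_1\cup P_2\cup P_3$. Then
\[
|A_i|=|B_j|=|P_1|=|P_2|=2s,\qquad|P_3|=s,\qquad|Z|=3s.
\]
We keep the edges inside $U$, the edges inside $P$, and the edges in
\[
P_1\times B_j\times Z,\qquad A_i\times P_2\times Z,\qquad A_i\times B_j\times Z\qquad(1\le i,j\le L).
\]
Every other edge has a vertex outside $U$, so by (ii) and Lemma~\ref{lem:compare} we may delete it.

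The inner vertices of the selectors now lie in no edges of nonzero weight except selector edges, and these have weight $1$. By Fact~\ref{fact:selector},
\begin{equation}\label{eq:sum}
\per(x)=\sum_{i,j=1}^L\per(\Omega_{ij}),\qquad\text{where }\Omega_{ij}=A_i\cup B_j\cup P\cup Z.
\end{equation}
Call the edges in $A_i\times B_j\times Z$ \emph{private} to $(i,j)$. They affect only the $(i,j)$ term of \eqref{eq:sum}.

For each $(i,j)$, run the greedy procedure inside $\Omega_{ij}$ for $3s$ steps, as follows.
\begin{enumerate}
\item Process the $s$ vertices of $P_3$. The options come from the unspoiled pairs of uncovered vertices in $P_1\times P_2$.
\item Process the $s$ uncovered vertices of $P_1$. The options come from the pairs of uncovered vertices in $B_j\times Z$.
\item Process the $s$ uncovered vertices of $P_2$. The options come from the pairs of uncovered vertices in $A_i\times Z$.
\end{enumerate}
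By (ii), all options have lazy weights. At every step, each of the two sets involved has at least $s$ uncovered vertices, so there are at least $s^2/2$ options. By Lemma~\ref{lem:greedy} and a union bound, all $L^2$ runs succeed except with probability at most $3L^2s\exp(-q^2s^2/2)$.

Suppose that they all succeed. The run for $(i,j)$ produces a set $W_{ij}$ with $\theta\per(W_{ij})$ heavy. The set $Y_{ij}=\Omega_{ij}\setminus W_{ij}$ consists of $s$ vertices from each of $A_i$, $B_j$ and $Z$. The edges inside $Y_{ij}$ are private to $(i,j)$ and avoid $W_{ij}$, so none of the runs has looked at them.

Now reveal all weights except those inside the sets $Y_{ij}$. The unrevealed weights are still independent and lazy, so the $L^2$ terms of \eqref{eq:sum} are conditionally independent. By Lemma~\ref{lem:split}, each term has bias at most $b_s(\theta\per(W_{ij}))\le\beta(s)$. The conditional bias of their sum is therefore at most $\beta(s)^{L^2}$. This proves \eqref{eq:target}, and with it Lemma~\ref{lem:recursion}.\qed

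\section{Proof of Lemma~\ref{lem:growth}: growing a small frequency}\label{sec:growth}

We return to general $r\ge3$. Put $j_0=\lceil m^{0.9}\rceil$ and $\gamma=\exp(-m^{1.7})$.

Consider the hypergraph defining $b_j$, where $j\ge2$. Fix $v\in V_1$, and let $N=j^{r-1}$ be the number of edges at $v$. If we reveal the weights at $v$ and then choose any edge $e\ni v$, Lemma~\ref{lem:split} with $W=e$ bounds the conditional bias by $b_{j-1}(\theta x_e)$. Choosing an edge of weight $2$ whenever there is one, we get
\[
b_j(\theta)\le b_{j-1}(2\theta)+\exp(-q^2j^2).
\]
If $\|\theta\|\ge m^{-r}$, then at most $r\log_2m$ doublings make $\theta$ heavy. So Lemma~\ref{lem:heavy} with $\eps=0.1$ yields
\begin{equation}\label{eq:moderate}
b_j(\theta)\le\gamma\quad\text{whenever }j_0\le j\le m\text{ and }\|\theta\|\ge m^{-r}.
\end{equation}

For smaller frequencies we need a much larger multiplier than $2$. We obtain it by moving half of the variance at $v$ onto a few edges.

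\begin{lem}\label{lem:widen}
There is $0<c\le1$ such that the following holds for large $m$, for $1\le\ell\le m$ and for $j_0<j\le m$. There is an integer-valued random variable $G$ with $0\le G\le m^r/2$ such that $b_j(\theta)\le\E b_{j-1}(G\theta)$ for all $\theta$, and
\[
\Pr(G=0)\le\gamma,\qquad\E\big[G^{-\ell};\,G\ge1\big]\le\big(c\sqrt{j^{r-1}/\ell}\,\big)^{-\ell}.
\]
\end{lem}

\begin{proof}
Write $\per(x)=\sum_{e\ni v}x_eR_e$ and $\psi_e=\psi(\theta R_e)$, so that $b_j(\theta)=\E\prod_{e\ni v}\psi_e^2$. Identify the edges at $v$ with the group $(\ZZ/j\ZZ)^{r-1}$. Fix a set $D$ of $d=\ell+1$ of these edges, and let $K=\lfloor N/d\rfloor\ge N/(4\ell)$. Each edge lies in exactly $d$ of the $N$ translates $D+y$. By the AM--GM inequality and $0\le\psi_e\le1$,
\[
\prod_{e\ni v}\psi_e=\prod_y\Big(\prod_{e\in D+y}\psi_e^{N/d}\Big)^{1/N}\le\frac1N\sum_y\prod_{e\in D+y}\psi_e^K.
\]
A translation corresponds to a relabelling of $V_2,\dots,V_r$, so it preserves the joint distribution of the $\psi_e$. Multiplying by $\prod_{e\ni v}\psi_e$ and taking expectations, we find that
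\[
b_j(\theta)\le\E\Big[\prod_{e\ni v}\psi_e\prod_{e\in D}\psi_e^K\Big].
\]
The right-hand side is the bias of a new weighting. In it, each edge of $D$ carries a sum of $K+1$ independent copies of $\zeta$, each other edge at $v$ carries one copy, and the edges avoiding $v$ are lazy as before. Let $G$ be the largest absolute value of a weight at $v$ in this weighting. Revealing these weights and applying Lemma~\ref{lem:split} gives $b_j(\theta)\le\E b_{j-1}(G\theta)$. Also $G\le K+1\le m^r/2$ and $\Pr(G=0)\le(1-2q)^{N-d}\le\gamma$.

Every atom of the weight of an edge in $D$ has mass at most $\int_0^1\psi(t)^K\,dt\le C/\sqrt K$. Hence $\Pr(G\le g)\le(g/g_0)^{\ell+1}$ for all $g\ge1$, where $g_0=\sqrt K/(3C)$. It follows that
\[
\E\big[G^{-\ell};\,G\ge1\big]\le\int_0^\infty\ell g^{-\ell-1}\min\{1,(g/g_0)^{\ell+1}\}\,dg=(\ell+1)g_0^{-\ell}\le(g_0/2)^{-\ell}.
\]
Since $K\ge j^{r-1}/(4\ell)$, this is the required bound.
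\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $\Lambda_j=\prod_{i=j_0+1}^jc\sqrt{i^{r-1}/\ell}$, with $c$ as in Lemma~\ref{lem:widen}. We show by induction that, for $j_0\le j\le m$ and $\theta\notin\ZZ$,
\begin{equation}\label{eq:induction}
b_j(\theta)\le(j-j_0+1)\gamma+\big(m^r\|\theta\|\Lambda_j\big)^{-\ell}.
\end{equation}
If $\|\theta\|\ge m^{-r}$, this follows from \eqref{eq:moderate}, so assume that $\|\theta\|<m^{-r}$. For $j=j_0$ the right-hand side then exceeds $1$. For $j>j_0$, take $G$ from Lemma~\ref{lem:widen}. Since $G\le m^r/2$, we have $\|G\theta\|=G\|\theta\|$. The inductive hypothesis gives
\[
b_j(\theta)\le\Pr(G=0)+(j-j_0)\gamma+\big(m^r\|\theta\|\Lambda_{j-1}\big)^{-\ell}\,\E\big[G^{-\ell};\,G\ge1\big],
\]
and \eqref{eq:induction} follows.

For large $m$ we have $m\gamma\le\exp(-m^{3/2})$ and $(j_0!)^{(r-1)/2}\le2^m$. The second inequality implies $\Lambda_m\ge(c^2/(4\ell))^{m/2}(m!)^{(r-1)/2}$. So the lemma follows from \eqref{eq:induction} with $j=m$.
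\end{proof}

\section{Proof of Lemma~\ref{lem:conc}: concentration of the number of matchings}\label{sec:conc}

For a subhypergraph $\Gamma\subseteq H_k$, let $X(\Gamma)$ be its number of perfect matchings. We show by a switching argument that $\log X$ is Lipschitz on a very likely set of hypergraphs.

Order the vertices so that $V_1<\dots<V_r$, and fix an order on the edges. Given disjoint edges $e_1<\dots<e_r$ of $H_k$, their \emph{switch} consists of the edges $f_1,\dots,f_r$, where $f_j$ contains the $(i+j)$-th vertex of $e_i$ for each $i$, with positions read modulo $r$. These are disjoint edges of $H_k$ that cover the same vertices as $e_1,\dots,e_r$.

Call $\Gamma$ \emph{good} if it has a perfect matching and also satisfies the following condition. For every perfect matching $M$ of $H_k$ and every $e\in M$, at least $\frac12p^r\binom{k-1}{r-1}$ of the $r$-subsets of $M$ containing $e$ have their switch contained in $\Gamma$. Adding edges to a good hypergraph keeps it good.

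\begin{lem}\label{lem:good}
The random subhypergraph of $H_k$ is good with probability at least $1-e^{-ck^2}$.
\end{lem}

\begin{proof}
Distinct $r$-subsets of $M$ have edge-disjoint switches. By the Chernoff bound, the condition fails for a given pair $(M,e)$ with probability at most $\exp(-ck^{r-1})$. There are only $e^{O(k\log k)}$ such pairs, and $r\ge3$.

Next, label each $V_i$ by $\ZZ/k\ZZ$. For each $j$, the edges $(a,b,b+j,\dots,b+j)\in V_1\times\dots\times V_r$ form a copy of $K_{k,k}$, and these $k$ copies are edge-disjoint. A perfect matching of a copy is a perfect matching of $H_k$. By Hall's theorem and a union bound, a given copy retains no perfect matching with probability at most
\[
2\sum_{1\le i\le(k+1)/2}k^{2i}(1-p)^{i(k-i+1)}\le e^{-ck}.
\]
So all $k$ copies fail with probability at most $e^{-ck^2}$. Decreasing $c$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
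Let $\Gamma$ be good and let $e\in\Gamma$. From any perfect matching of $\Gamma$ that contains $e$, switching produces at least $ck^{r-1}$ perfect matchings of $\Gamma-e$. Each perfect matching of $\Gamma-e$ arises at most $(r^2)!$ times, because the original matching is recovered by rearranging the $r$ edges that meet $e$. Hence
\[
X(\Gamma)\le(1+\lambda)X(\Gamma-e),\qquad\text{where }\lambda=C/k^{r-1}.
\]

Now let $\Gamma$ and $\Gamma'$ both be good. We can pass from each of them to $\Gamma\cup\Gamma'$ through good hypergraphs, so $|\log X(\Gamma)-\log X(\Gamma')|\le\lambda|\Gamma\triangle\Gamma'|$. Therefore the function
\[
F(\Gamma)=\min_{\Gamma'\text{ good}}\big(\log X(\Gamma')+\lambda|\Gamma\triangle\Gamma'|\big)
\]
agrees with $\log X$ on good hypergraphs, and it changes by at most $\lambda$ when one edge is added or removed.

There are at most $(rk)^r$ edges, and $\lambda^2(rk)^r\le C/k$. McDiarmid's bounded differences inequality \cite{McD}, in its tail form and its exponential-moment form, gives
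\[
\Pr(|F-\E F|>t)\le2e^{-ct^2k}\qquad\text{and}\qquad\E e^{F-\E F}\le2
\]
for large $k$. Together with Lemma~\ref{lem:good}, these bounds show that
\[
\tfrac12e^{\E F-1}\le\mu_k\le2e^{\E F}+e^{O(k\log k)}e^{-ck^2}\le2e^{\E F}+\mu_k/2.
\]
Thus $|\E F-\log\mu_k|\le2$. The lemma now follows from the tail bound for $F$ and Lemma~\ref{lem:good}.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have determined the largest point probability of the permanent of a random sign tensor of order $r\ge3$ up to an exponential factor. For the number of perfect matchings in a dense random hypergraph, we have determined it up to a quasipolynomial factor.

The assumption $r\ge3$ is essential to our method. When $r=2$, all lazy weights at a given vertex vanish with probability $e^{-O(m)}$, and so $\int_0^1b_m\ge e^{-O(m)}$. No argument that passes through Lemma~\ref{lem:reduce} with $k=0$ can therefore give a super-exponential bound for matrices. Lemma~\ref{lem:heavy} also fails when $r=2$ and $\theta=1/2$, since the permanent and the determinant agree modulo $2$. For the permanent of a random symmetric matrix there is a further difficulty. It is quadratic, rather than linear, in the entries at each vertex, so Lemma~\ref{lem:compare} does not apply. As far as we know, even the bound $n^{-\omega(1)}$ asked for in \cite{KS} is still open in that model.

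It is natural to expect a local central limit theorem for $X_n$. By Theorem~\ref{thm:fourier}, the frequencies with $\|\theta\|\ge T/\mu_n$ contribute a negligible amount to the inversion formula. What remains is to understand the characteristic function for $|\theta|\mu_n\le T$. Our selectors do not help there, because building them uses up too many vertices. Similarly, we expect that the factor $C^n$ in Theorem~\ref{thm:signs} can be replaced by a precise asymptotic expression. For $\pm1$ weights this would have to take into account the powers of $2$ that divide the permanent.

\end{document}
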